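# Localization in spectral gaps for random tubes and slowly thinning random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $-\Delta+V_0+\sum_i\omega_if_i(\cdot-i)$ on $\mathbb R^d$ at all energies outside the spectrum of $-\Delta+V_0$. The couplings are independent, their laws may be singular, and the $f_i$ may change sign. Boutet de Monvel, Stollmann and Stolz excluded absolutely continuous spectrum for random tubes, and for sparse potentials with occupation probabilities $o(|i|^{-(d-1)})$. For tubes they left open whether one absolutely continuous coupling, at a site of definite sign, forces pure point spectrum. We prove that it does, with almost exponential decay of eigenfunctions. For sparse potentials we replace their rate by $o((\log|i|)^{-d})$. For the standard lattice-based models with radially nonincreasing probabilities we need no rate at all. In both sparse cases the spectral measures are zero-dimensional, and one Hölder continuous coupling gives exponential localization.

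## 1. Introduction

### 1.1 The model

We use the model of [BSS]. Fix $d\ge1$ and $s\ge2$ with $s>d/2$, and let
$$H_\omega=H_0+V_\omega,\qquad H_0=-\Delta+V_0,\qquad V_\omega=\sum_{i\in\Sigma}\omega_if_i(\cdot-i).$$
We assume throughout:

- $V_0$ is real and uniformly locally $L^s$.
- $\Sigma\subset\mathbb R^d$ is uniformly discrete.
- The $f_i$ are real, supported in the closed ball $B(0,\rho)$, and uniformly bounded in $L^s$.
- The $\omega_i$ are independent, with laws $\mu_i$ on $[0,1]$.

The product measure $\mathbb P$ on $\Omega=[0,1]^\Sigma$ is taken complete. Put
$$G=\mathbb R\setminus\sigma(H_0),\qquad p_i(\varepsilon)=\mathbb P(\omega_i\ge\varepsilon),\qquad \Sigma_R=\{i\in\Sigma:R<|i|\le R+1\}.$$

A site $k$ is *definite* if $f_k$ is bounded, has one sign, and is bounded away from zero on some ball. A finite measure $\nu$ is *$\alpha$-Hölder* if $\nu(I)\le C|I|^\alpha$ for all intervals $I$, and *Hölder* if this holds for some $\alpha\in(0,1]$.

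Let $m_k$ be the mass of the absolutely continuous part of $\mu_k$. Equivalently, $m_k$ is the supremum of the masses of 1-Hölder measures $\nu\le\mu_k$. Let $m_k^*\ge m_k$ be the same supremum over all Hölder measures $\nu\le\mu_k$. Set
$$\Pi=1-\prod_{k\text{ definite}}(1-m_k),\qquad \Pi^*=1-\prod_{k\text{ definite}}(1-m_k^*).$$
Thus $\Pi=1$ as soon as one definite site has an absolutely continuous law.

Write $Q_x=x+[-\frac12,\frac12)^d$ for $x\in\mathbb Z^d$, and $\|\psi\|_A=\|\psi\|_{L^2(A)}$. We use three decay classes, defined by the behaviour as $|x|\to\infty$:

- $\mathcal D_{\exp}$: $\|\psi\|_{Q_x}=O(e^{-c|x|})$ for some $c>0$.
- $\mathcal D_{\log}$: $\|\psi\|_{Q_x}=O(e^{-|x|/(\log|x|)^b})$ for some $b<\infty$.
- $\mathcal D_{\rm str}$: $\|\psi\|_{Q_x}=O(e^{-|x|^\zeta})$ for every $\zeta<1$.

We call $H_\omega$ *$\mathcal D$-localized* if its spectrum in $G$ is pure point and every eigenfunction with eigenvalue in $G$ belongs to $\mathcal D$.

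### 1.2 Previous results

To my knowledge, the best results in this generality that cover all of $G$ are those of Boutet de Monvel, Stollmann and Stolz.

**Tubes** [BSS, Theorem 4.1]. If $\#\Sigma_R=O(1)$ and $\sup_ip_i(\varepsilon)<1$ for all $\varepsilon>0$, then almost surely there is no absolutely continuous spectrum in $G$. The authors state that they cannot exclude continuous spectrum, even with positive probability, when a definite site has $m_k>0$.

**Sparse potentials** [BSS, Theorems 3.1 and 4.3]. Suppose $\#\Sigma_R=O(R^{m-1})$ and $p_i(\varepsilon)=o(|i|^{-(m-1)})$ for all $\varepsilon>0$. For general $\Sigma$ one takes $m=d$. Then almost surely there is no absolutely continuous spectrum in $G$. If $k$ is definite and the potentials are also locally $L^{(d+1)/2}$, the spectrum in $G$ is pure point with probability at least $m_k$.

Related work restricts the energies or treats more special models.

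- Jakšić and Molchanov [JM] proved pure point surface spectrum for the discrete half-plane with an i.i.d. boundary potential.
- Continuum surface models are localized near the bottom of the spectrum [BS, KW, BNSS].
- Hundertmark and Kirsch [HK] analysed sparse models with $V_0=0$ and announced pure point results by multiscale analysis; see [BSS, §5].
- Molchanov, Safronov and Vainberg [MSV] treat lattice operators with uniformly distributed couplings on sites whose separation grows like a power.
- The recent all-energy theorems [JS, O] concern lattice models with a uniform law at every site.
- The results [BK, GK, LSZ] allow Bernoulli laws, but hold near a spectral edge.

### 1.3 New results

Put $h_\varepsilon(R)=\sum_{i\in\Sigma_R}\log\frac1{1-p_i(\varepsilon)}$.

**Theorem 1 (tubes).** *Suppose that, as $R\to\infty$,*
$$\#\Sigma_R=O(\log R),\qquad h_\varepsilon(R)=o\Big(\frac{\log R}{\log\log R}\Big)\quad\text{for every }\varepsilon>0.$$
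*Then almost surely $H_\omega$ has no absolutely continuous spectrum in $G$, and with probability at least $\Pi$ it is $\mathcal D_{\rm str}$-localized.*

*If moreover $h_\varepsilon(R)=O(1)$ for every $\varepsilon>0$, then $H_\omega$ is $\mathcal D_{\log}$-localized with probability at least $\Pi$. This applies in particular under the hypotheses of* [BSS, Theorem 4.1].

This settles the question left open in [BSS]. For example, take an infinite tube with $\#\Sigma_R=O(1)$, definite sites and i.i.d. couplings. It is almost surely localized in all of $G$ if the common law has $0$ in its support and is not purely singular.

The condition on $h_\varepsilon$ is optimal up to the factor $\log\log R$. To see this, take $d=1$, $V_0=0$, $\Sigma=\mathbb Z$ and $f_i=-1_{Q_0}$. Let $\omega_0$ be uniform, and let the other $\omega_i\in\{0,1\}$ satisfy $\mathbb P(\omega_i=0)=(1+|i|)^{-2}$. Then $h_\varepsilon(R)=O(\log R)$ and $\Pi=1$. But almost surely $V_\omega=-1$ outside a compact set, so the absolutely continuous spectrum is $[-1,\infty)$.

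For the second theorem let $\Lambda_L(x)=x+(-L-\frac12,L+\frac12)^d$, where $x\in\mathbb Z^d$ and $L\in\mathbb N$. Let $\mathcal L_{x,L}$ be the law of $(V_0+V_\omega)(x+\cdot)$ as a random element of $L^s(\Lambda_L(0))$.

The model has *low complexity* if the following holds for every $q>0$ and all sufficiently large $L$. One can partition $\mathbb Z^d$ into at most $\exp(L^{1/4})$ classes, so that $\mathcal L_{x,L}$ and $\mathcal L_{y,L}$ have total variation distance at most $L^{-q}$ whenever $x,y$ are in the same class.

**Theorem 2 (sparse potentials).** *Assume one of the following.*

*(i) For every $\varepsilon>0$, $\ \sum_{|i-x|\le\log|x|}p_i(\varepsilon)\to0$ as $|x|\to\infty$. This holds whenever $p_i(\varepsilon)=o((\log|i|)^{-d})$.*

*(ii) The model has low complexity, and $p_i(\varepsilon)\to0$ as $|i|\to\infty$ for every $\varepsilon>0$.*

*Then almost surely the spectral measure of $H_\omega$ in $G$ is carried by a set of Hausdorff dimension zero. With probability at least $\Pi^*$, $H_\omega$ is $\mathcal D_{\exp}$-localized.*

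Theorems 1 and 2 contain [BSS, Theorems 3.1, 4.1 and 4.3]: use Theorem 1 when $m=1$ and Theorem 2(i) when $m>1$. The next statement covers Models 1 and 2 of [HK, BSS], with bounded couplings.

**Corollary 3 (no rate).** *Let $V_0$ be $\mathbb Z^d$-periodic, $\Sigma=\mathbb Z^d$, $f_i=f$, and $\mu_i=(1-p_i)\delta_0+p_i\nu$. Here $\nu$ is any probability measure on $[0,1]$, and $p_i\to0$ arbitrarily slowly. Assume either that $p_i$ is a nonincreasing function of $|i|$, or that $|p_i-p_j|\le C(1+|i|)^{-a}$ for some $a>0$ whenever $|i-j|=1$.*

*Then almost surely the spectral measure in $G$ is carried by a set of Hausdorff dimension zero. If the sites are definite and $\nu$ dominates a nonzero Hölder measure, then $H_\omega$ is almost surely $\mathcal D_{\exp}$-localized.*

The spectrum itself can be large here. Take $V_0=0$, $f=-1_{Q_0}$, $\nu=\delta_1$ and $p_i=|i|^{-o(1)}$. Almost surely there are arbitrarily large fully occupied cubes, so the spectrum contains $[-1,0]$.

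We do not exclude singular continuous spectrum when $\Pi^*=0$, as in the pure Bernoulli case. Nor do we decide whether $p_i(\varepsilon)\to0$ suffices with no further hypothesis.

### 1.4 Method

We show that, outside a small set of energies, every polynomially bounded solution near infinity decays. Resonances are controlled by averaging over the energy, which requires no regularity of the laws.

Barrier arguments go back to [SS, KMP, St]. The passage from almost every energy to pure point spectrum follows Kotani, Simon–Wolff [SW] and Delyon–Lévy–Souillard [DLS]. Krüger [Kr] used removal of energies in place of a Wegner estimate for one-dimensional ergodic operators.

For tubes, the obstruction in [BSS] is the volume between consecutive barriers. We avoid it with a weak-$L^1$ estimate in the energy that does not involve this volume. Estimates of this kind are used for disorder averaging in [AENSS, JS].

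## 2. Local estimates

A *solution* in an open set $O$ is a function $\psi\in H^2_{\rm loc}(O)$ with $(H_\omega-E)\psi=0$ in $O$. Put
$$A^r=\{x:\operatorname{dist}(x,A)<r\},\qquad \partial_*D=(\partial D)^2.$$
We use the following standard facts. Their constants are uniform in $\omega\in\Omega$ and in $E$ from a bounded set.

**(F1)** A uniformly locally $L^s$ potential $V$ is $\Delta$-bounded with relative bound zero, and $\|V\phi\|\le C\|V\|_{s,\rm unif}\|\phi\|_{H^2}$ [RS, Theorem XIII.96]. So $H_\omega$ has domain $H^2$ and core $C_c^\infty$. Solutions in $A^1$ satisfy the Caccioppoli inequality $\|\nabla\psi\|_A\le C\|\psi\|_{A^1}$.

**(F2)** We have $\operatorname{tr}\big(1_{Q_x}1_{(-\infty,E]}(H_\omega)1_{Q_x}\big)\le C$, by the $L^2\to L^\infty$ bound for $e^{-H_\omega}$ [Si, §B.1]. The Dirichlet restriction $H_{x,L}$ of $H_\omega$ to $\Lambda_L(x)$ has at most $CL^d$ eigenvalues below $E$, by (F1) and min–max.

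**(F3)** (Eigenfunction expansion [Si, §C.5].) Let $T$ be multiplication by $(1+|x|^2)^{-d/2}$. The measure $\tau(A)=\operatorname{tr}(T1_A(H_\omega)T)$ is locally finite and has the same null sets as the spectral measure of $H_\omega$. There are positive operators $\Phi(E)$ of trace one such that
$$T1_A(H_\omega)T=\int_A\Phi(E)\,d\tau(E)$$
for bounded Borel sets $A$. For $\tau$-almost every $E$, all functions $T^{-1}\Phi(E)\phi$ are solutions in $\mathbb R^d$.

**(F4)** A solution in $\mathbb R^d$ that vanishes on a ball vanishes identically. For $d\ge3$ this is the Jerison–Kenig theorem for $L^{d/2}_{\rm loc}$ potentials [JK]. For $d\le2$, add dummy variables.

Fix a compact interval $J\subset G$. Choose $\delta>0$ so that its closed $\delta$-neighbourhood $J'$ lies in $G$. By (F1) and a Neumann series, there is $\varepsilon>0$ such that
$$\|(H_\eta-E)^{-1}\|_{L^2\to H^2}\le C\qquad(\eta\in[0,\varepsilon]^\Sigma,\ E\in J').\tag{1}$$
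Call a site $i$ *active* if $\omega_i>\varepsilon$. Call a set *free* if it meets no ball $B(i,\rho)$ with $i$ active. Constants $C,c>0$ may depend on the model and on $J$, but not on $\omega$.

For a bounded set $D$, put
$$X_D=\{i\in\Sigma:B(i,\rho)\cap D^1\ne\emptyset\},\qquad H^D=H_0+\sum_{i\in X_D}\omega_if_i(\cdot-i).$$
The potentials of $H^D$ and $H_\omega$ agree on $D^1$.

**Lemma 4.** *Let $A\subset D$ be bounded, and let $\psi$ be a solution in $D^2$ with $E\in J'$. Let $H'$ be either an operator $H_\eta$ whose potential agrees with that of $H_\omega$ on $D^1$, or a Dirichlet restriction of $H_\omega$ to a cube containing $D^1$. If $E\notin\sigma(H')$, then*
$$\|\psi\|_A\le C\,\|1_A(H'-E)^{-1}1_{\partial_*D}\|\,\|\psi\|_{\partial_*D}.$$

*Proof.* Choose $\theta\in C_c^\infty(D^1)$ equal to $1$ near $\overline D$, with derivative bounds depending only on $d$. Then
$$\theta\psi=-(H'-E)^{-1}\big(2\nabla\theta\cdot\nabla\psi+\psi\Delta\theta\big).$$
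The last bracket is supported in $(\partial D)^1$. By (F1), its norm is at most $C\|\psi\|_{\partial_*D}$. ∎

**Lemma 5.** *There are $\gamma,r_0>0$ with the following property. Let $A$ be bounded, $r\ge r_0$, and $A^r$ free. Then every solution in $A^r$ with $E\in J'$ satisfies*
$$\|\psi\|_A\le e^{-\gamma r}\|\psi\|_{A^r}.$$

*Proof.* This is the Combes–Thomas argument. Put $\eta_i=\min(\omega_i,\varepsilon)$. Let $\varphi$ be a unit-scale mollification of $\min(\operatorname{dist}(\cdot,A),r)$. Conjugation by $e^{2\gamma\varphi}$ changes $H_\eta$ by an operator of norm $O(\gamma)$ from $H^2$ to $L^2$. By (1), for small $\gamma$,
$$\|e^{-2\gamma\varphi}(H_\eta-E)^{-1}e^{2\gamma\varphi}\|\le C.$$
For $D=A^{r-2}$ we have $\operatorname{dist}(A,\partial_*D)\ge r-4$. Lemma 4 therefore gives $\|\psi\|_A\le Ce^{-2\gamma r}\|\psi\|_{A^r}$. Choose $r_0$ to absorb $C$. ∎

**Lemma 6.** *Let $D$ be bounded. The spectrum of $H^D$ in $J'$ consists of at most $C\,\#X_D$ eigenvalues, counted with multiplicity. For every bounded measurable $A$,*
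$$\int_J\|1_A(H^D-E)^{-1}1_A\|^{1/2}\,dE\le C\Big(1+\sum_{i\in X_D}e^{-\gamma\operatorname{dist}(i,A)/2}\Big)^{1/2}.\tag{2}$$

*Proof.* We may assume $X_D\neq\emptyset$. The operator $H^D$ is a relatively compact perturbation of $H_0$. So its spectrum in $J'$ consists of finitely many eigenvalues $E_n$, with orthonormal eigenfunctions $\phi_n$. We claim that
$$\sum_n\|\phi_n\|_{Q_x}^2\le C\sum_{i\in X_D}e^{-\gamma|x-i|}.\tag{3}$$
Put $r=\operatorname{dist}(x,X_D)-\rho-\sqrt d$. If $r<r_0$, then (3) follows from (F2). Otherwise Lemma 5 for $H^D$, followed by (F2), bounds the left side by
$$e^{-2\gamma r}\sum_n\|\phi_n\|^2_{Q_x^r}\le Cr^de^{-2\gamma r}.$$
This proves (3). Summing (3) over $x$ gives the eigenvalue count.

Let $g_n=|1_A\phi_n\rangle\langle1_A\phi_n|$. For $E\in J$, the operator in (2) differs from
$$F(E)=\sum_n\frac{g_n}{E_n-E}$$
by an operator of norm at most $1/\delta$. By (3),
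$$\sum_n\|g_n\|_{\rm HS}=\sum_n\|\phi_n\|_A^2\le C\sum_{i\in X_D}e^{-\gamma\operatorname{dist}(i,A)/2}.\tag{4}$$

Boole's identity says that, for $c_n\ge0$,
$$\Big|\Big\{E:\Big|\sum_n\frac{c_n}{E_n-E}\Big|>t\Big\}\Big|=\frac2t\sum_nc_n.$$
Splitting real coefficients by sign and integrating this tail bound gives
$$\int_J\Big|\sum_n\frac{c_n}{E_n-E}\Big|^{1/2}dE\le C\Big(\sum_n|c_n|\Big)^{1/2}.$$

Let $\xi$ be a standard Gaussian vector in the real span of the $g_n$, with the Hilbert–Schmidt inner product. For $g$ in this span, $\mathbb E_\xi|\langle\xi,g\rangle|^{1/2}$ is an absolute constant times $\|g\|_{\rm HS}^{1/2}$. By Fubini and Jensen,
$$\int_J\|F(E)\|_{\rm HS}^{1/2}dE\le C\,\mathbb E_\xi\Big(\sum_n|\langle\xi,g_n\rangle|\Big)^{1/2}\le C\Big(\sum_n\|g_n\|_{\rm HS}\Big)^{1/2}.$$
Together with (4), this proves (2). ∎

## 3. Exceptional energies

An *exterior solution* at $E$ is a function $\psi\in H^2_{\rm loc}(\mathbb R^d)$ with $T\psi\in L^2$ that is a solution outside some ball. It satisfies
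$$\|\psi\|_{B(0,R)}\le C_\psi R^d\qquad(R\ge1).\tag{5}$$
For one of our decay classes $\mathcal D$, define
$$S_{\mathcal D}(\omega)=\{E\in G:\text{ some exterior solution at }E\text{ is not in }\mathcal D\}.$$
Changing finitely many couplings does not change this set.

**Proposition 7.**

*(a) Suppose $S_{\mathcal D}(\omega)$ is almost surely Lebesgue null. Then almost surely there is no absolutely continuous spectrum in $G$, and $H_\omega$ is $\mathcal D$-localized with probability at least $\Pi$.*

*(b) Suppose $\dim_HS_{\mathcal D}(\omega)=0$ almost surely. Then almost surely the spectral measure in $G$ is carried by a set of dimension zero, and $H_\omega$ is $\mathcal D$-localized with probability at least $\Pi^*$.*

*Proof.* **Step 1: spectrum outside the exceptional set.** Let $\mathcal N\supset S_{\mathcal D}(\omega)$ be a Borel set, null in case (a) and of dimension zero in case (b). By (F3), for $\tau$-almost every $E\in G\setminus\mathcal N$ there is a nonzero solution $\psi$ in $\mathbb R^d$ with $T\psi\in L^2$. It belongs to $\mathcal D\subset L^2$, so $E$ is an eigenvalue.

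There are only countably many eigenvalues. Hence the spectral measure in $G$ is carried by the union of $\mathcal N$ and a countable set. This proves the first assertions of (a) and (b). It also shows that $H_\omega$ is $\mathcal D$-localized whenever $1_{\mathcal N}(H_\omega)=0$.

**Step 2: spectral averaging** (compare [CHK]). Let $H$ be self-adjoint, $0\le W\le1$, and $\|\phi\|=1$. Let $\sigma_\lambda$ be the spectral measure of $H+\lambda W$ for the vector $W^{1/2}\phi$. We claim that $\int\sigma_\lambda\,d\nu(\lambda)$ is $\alpha$-Hölder whenever $\nu$ is.

Fix $E\in\mathbb R$ and $y>0$. For complex $\lambda$ with $\operatorname{Im}\lambda<y$, the operator $H+\lambda W-E-iy$ has imaginary part bounded above by a negative constant, so it is invertible. Put
$$u=(H+\lambda W-E-iy)^{-1}W^{1/2}\phi,\qquad F(\lambda)=\langle\phi,W^{1/2}u\rangle.$$
Then $F$ is analytic, and
$$\operatorname{Im}F=y\|u\|^2-\operatorname{Im}\lambda\,\|W^{1/2}u\|^2\ge(y-\operatorname{Im}\lambda)|F|^2.$$
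Thus $0\le\operatorname{Im}F\le(y-\operatorname{Im}\lambda)^{-1}$. The Herglotz representation in this half-plane gives a measure $\beta$ of mass at most one such that
$$\operatorname{Im}F(\lambda)=\int\frac{y\,d\beta(t)}{(\lambda-t)^2+y^2}\qquad(\lambda\in\mathbb R).$$
Splitting the $\lambda$-axis into intervals of length $y$ gives $\int\operatorname{Im}F\,d\nu\le Cy^{\alpha-1}$. Since $\sigma_\lambda([E-y,E+y])\le2y\operatorname{Im}F(\lambda)$, the claim follows.

**Step 3: one definite site.** Let $k$ be definite and let $\nu_k\le\mu_k$ be Hölder, with exponent $1$ in case (a). For almost every $(\omega_i)_{i\ne k}$ we can choose $\mathcal N$ independently of $\omega_k$.

Apply Step 2 with $W=|f_k(\cdot-k)|/\|f_k\|_\infty$, after a linear change of the coupling. The averaged measures vanish on $\mathcal N$. Using a countable dense set of vectors $\phi$, we obtain $1_{\mathcal N}(H_\omega)W^{1/2}=0$ for $\nu_k$-almost every $\omega_k$.

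For such $\omega_k$ we have $1_{\mathcal N}(H_\omega)1_B=0$ for some ball $B$. By (F3) and positivity, $1_B\Phi(E)=0$ for $\tau$-almost every $E\in\mathcal N$. By (F4), $\Phi(E)=0$ for almost all these $E$. Since $\operatorname{tr}\Phi(E)=1$, we get $\tau(\mathcal N)=0$. By Step 1, $H_\omega$ is $\mathcal D$-localized.

**Step 4: all definite sites.** Let $\mathcal B$ be the event that $H_\omega$ is not $\mathcal D$-localized. It is universally measurable, for the following two reasons. Spectral measures depend weakly continuously on $\omega$, so the presence of continuous spectrum in $G$ is a Borel condition. The existence of an eigenfunction outside $\mathcal D$ defines the projection of a Borel subset of $\Omega\times G\times H^2$.

By Step 3 and Fubini, $\mathcal B$ is null for $\nu_k\otimes\bigotimes_{i\ne k}\mu_i$. For finitely many definite sites, write $\mu_k=\nu_k+(\mu_k-\nu_k)$ and expand $\mathbb P$. Every term containing some $\nu_k$ vanishes on $\mathcal B$. Hence
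$$\mathbb P(\mathcal B)\le\prod_k\big(1-\nu_k([0,1])\big).$$
Optimize over the $\nu_k$ and over the finite set of sites. ∎

The set $G$ is a countable union of compact intervals. It therefore suffices from now on to estimate $S_{\mathcal D}(\omega)\cap J$, with $J$, $\varepsilon$ and $\gamma$ fixed as in Section 2.

## 4. Proof of Theorem 1

Let $R$ run through large powers of $2$. We estimate exterior solutions on $\{2R\le|x|\le4R\}$, using barriers on both sides of this shell.

We use twice the following observation, which follows by iteration. For nonnegative numbers $a_j$,
$$a_j\le e^{-1}\max(a_{j-1},a_{j+1})\ \text{ for }|j-c|<v\quad\Longrightarrow\quad a_c\le e^{-v}\max_{|j-c|\le v}a_j.\tag{6}$$

**Step 1: many thin barriers.** Put
$$\ell=10\gamma^{-1}\log\log R,\qquad h=1+\sup_{R/2\le t\le6R}h_\varepsilon(t),\qquad \Gamma(r)=\{x:\big||x|-r\big|<2\}.$$
Call $r\in(R,5R)$ a *gate* if $\Gamma(r)^\ell$ is free. This event depends only on sites with $\big||i|-r\big|\le\ell+2+\rho$. For large $R$ it has probability at least $e^{-3\ell h}$, and the events for radii spaced by $3\ell$ are independent.

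Each of the intervals $(R,2R)$ and $(4R,5R)$ contains at least $R/(4\ell)$ radii spaced by $3\ell$. Set
$$N=\lfloor Re^{-3\ell h}/(8\ell)\rfloor.$$
By hypothesis $N=R^{1-o(1)}$. If $h_\varepsilon=O(1)$, then $N\ge R/(\log R)^C$.

By Chebyshev's inequality and Borel–Cantelli, almost surely, for all large $R$, there are gates
$$R<r_1<\dots<r_N<2R,\qquad 4R<r_{N+1}<\dots<r_{2N}<5R,$$
with spacing at least $3\ell$. Fix such an $\omega$. The rest of the proof is deterministic.

For $a<b$ put $D_{ab}=\{r_a<|x|<r_b\}$ and $H_{ab}=H^{D_{ab}}$. Note that $\partial_*D_{ab}=\Gamma(r_a)\cup\Gamma(r_b)$. For a solution $\psi$ in $\{|x|>R/2\}$ with energy $E\in J$, put $u_j=\|\psi\|_{\Gamma(r_j)}$.

**Step 2: each gate contracts at most energies.** For $1<j<2N$ let
$$A_j=\Gamma(r_{j-1})\cup\Gamma(r_j)^\ell\cup\Gamma(r_{j+1}).$$
Apply Lemma 5 to $\Gamma(r_j)$, and then Lemma 4 to $\Gamma(r_j)^\ell\subset D_{j-1,j+1}$. This gives
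$$u_j\le t_j(E)\max(u_{j-1},u_{j+1}),\qquad t_j(E)=Ce^{-\gamma\ell}\|1_{A_j}(H_{j-1,j+1}-E)^{-1}1_{A_j}\|.$$
Call $j$ *bad at $E$* if $E\in\sigma(H_{j-1,j+1})$ or $t_j(E)>e^{-1}$.

The set $A_j$ consists of three shells of total width $O(\ell)$. Every unit shell in $B(0,6R)$ contains $O(\log R)$ sites. So the sum in (2) is $O(\ell\log R)$, however far apart the gates are. By Markov's inequality, for large $R$,
$$|\{E\in J:j\text{ is bad at }E\}|\le Ce^{-\gamma\ell/2}(\ell\log R)^{1/2}\le(\log R)^{-4}.\tag{7}$$

**Step 3: removing energies.** Let $v=\lceil(\log R)^2\rceil$ and $M=\lfloor(N-1)/(2v+1)\rfloor$. In each of $\{2,\dots,N\}$ and $\{N+1,\dots,2N-1\}$, choose $M$ disjoint *runs* of $2v+1$ consecutive indices. A run is *good at $E$* if it contains no bad index.

Remove from $J$ two sets of energies.

1. Remove the energies at which more than $M/2$ runs fail to be good. By (7) and Markov's inequality, they have measure at most $4(2v+1)(\log R)^{-4}\le C(\log R)^{-2}$.
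2. Remove the energies within $R^{-4}$ of the spectrum of some $H_{ab}$. There are at most $R^2$ pairs $(a,b)$. By Lemma 6, each $H_{ab}$ has $O(R\log R)$ eigenvalues in $J'$. So these energies have measure $O(R^{-1}\log R)$.

Both bounds are summable over powers of $2$. Thus almost every $E\in J$ is removed for only finitely many $R$.

Fix such an $E$ and an exterior solution $\psi$ at $E$, and let $R$ be large. Lemma 4 gives
$$\|\psi\|_{D_{ab}}\le CR^4\max(u_a,u_b)\qquad\text{for all }a<b.\tag{8}$$

**Step 4: good runs act as strong barriers.** Let $c_1<\dots<c_n$ be the central indices of the good runs. At least $M/2$ of them are at most $N$, and at least $M/2$ exceed $N$. By (6),
$$u_{c_t}\le e^{-v}\max_{|j-c_t|\le v}u_j.$$
For $1<t<n$, all the shells $\Gamma(r_j)$ in this maximum lie in $D_{c_{t-1},c_{t+1}}$. Hence (8) gives
$$u_{c_t}\le CR^4e^{-v}\max(u_{c_{t-1}},u_{c_{t+1}})\le e^{-1}\max(u_{c_{t-1}},u_{c_{t+1}}).$$

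Choose $t$ with $c_t\le N<c_{t+1}$. Apply (6) to the sequence $u_{c_1},\dots,u_{c_n}$ and use (5). Both $u_{c_t}$ and $u_{c_{t+1}}$ are at most $C_\psi R^de^{-M/2}$. A last application of (8) gives
$$\|\psi\|_{\{2R\le|x|\le4R\}}\le C_\psi R^{d+4}e^{-M/2}.$$

Since $M=R^{1-o(1)}$, we get $\psi\in\mathcal D_{\rm str}$. If $h_\varepsilon=O(1)$, then $M\ge R/(\log R)^C$, and $\psi\in\mathcal D_{\log}$. So the corresponding exceptional set is almost surely Lebesgue null. Proposition 7(a) completes the proof. ∎

## 5. Proof of Theorem 2 under (i)

Again let $R$ run through large powers of $2$. Put
$$\kappa_R=\sup_{|x|\ge R/2}\ \sum_{|i-x|\le\log|x|}p_i(\varepsilon),\qquad \ell=\log R\cdot\min\{\log R,\ \kappa_R^{-1/(2d)}\}.$$
Then $\kappa_R\to0$, $\ell/\log R\to\infty$, and $\ell\le(\log R)^2$.

**Step 1: percolation.** Consider the tiles $K_z=\ell Q_z$, indexed by
$$Z_R=\{z\in\mathbb Z^d:R\le|\ell z|\le5R\}.$$
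Two indices are *adjacent* if their sup-distance is $1$. Call $z$ *good* if the neighbourhood $K_z^\ell$ is free, and *bad* otherwise.

The sites relevant to $z$ are covered by $C(\ell/\log R)^d$ balls $B(x,\log|x|)$ with $|x|\ge R/2$. Hence $\mathbb P(z\text{ is bad})\le C\kappa_R^{1/2}$. For large $R$, these events are independent within each residue class modulo $4\mathbb Z^d$.

There are at most $C^n$ connected sets of $n$ indices containing a given index. Any set of at least $n/2$ indices has at least $n/(2\cdot4^d)$ members in one residue class. So the probability that some connected subset of $Z_R$ with at least $\log R$ elements is at least half bad is bounded by
$$CR^d\sum_{n\ge\log R}(2C)^n\big(C\kappa_R^{1/2}\big)^{n/(2\cdot4^d)}.$$
This is at most $R^{-1}$ for large $R$. By Borel–Cantelli, almost surely, for all large $R$:
$$\text{every connected subset of }Z_R\text{ with at least }\log R\text{ elements is more than half good.}\tag{9}$$
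Fix such an $\omega$.

Partition $Z_R$ into *pieces*: the connected components of the bad indices, and the good singletons. By (9), each piece has fewer than $\log R$ elements. For a piece $P$, let $D_P=\bigcup_{z\in P}K_z$.

Call $P$ *interior* if it contains an index with $3R/2\le|\ell z|\le9R/2$. For large $R$, all indices adjacent to an interior piece lie in $Z_R$.

**Step 2: removing energies.** Let $\mathcal E_R$ be the set of eigenvalues in $J'$ of all the operators $H^{D_P}$. By Lemma 6, $\#\mathcal E_R\le CR^{2d}$. Define
$$\mathcal N=\{E:\operatorname{dist}(E,\mathcal E_R)<e^{-\gamma\ell/2}\text{ for infinitely many }R\}.$$
For every $\alpha>0$ we have $\sum_RR^{2d}e^{-\alpha\gamma\ell/2}<\infty$, because $\ell/\log R\to\infty$. Thus $\dim_H\mathcal N=0$.

**Step 3: decay.** Let $E\in J\setminus\mathcal N$, let $\psi$ be an exterior solution at $E$, and let $R$ be large. Put $U(P)=\|\psi\|_{D_P}$. We claim that every interior piece satisfies
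$$U(P)\le Ce^{-\gamma\ell/2}\|\psi\|_{D_P^\ell}.\tag{10}$$

For a good singleton this is Lemma 5. For a bad component, each point of $\partial D_P$ lies in the closure of a good tile. So $(\partial_*D_P)^{\ell-2}$ is free, and it is contained in $D_P^\ell$. Lemmas 4 and 5 give
$$U(P)\le Ce^{\gamma\ell/2}\|\psi\|_{\partial_*D_P}\le Ce^{\gamma\ell/2}e^{-\gamma(\ell-2)}\|\psi\|_{D_P^\ell},$$
which proves (10).

The set $D_P^\ell$ is covered by at most $3^d\log R$ tiles, whose indices lie in $P$ or are adjacent to it. Therefore
$$U(P)\le e^{-\gamma\ell/4}\max\{U(P'):P'\text{ equal or adjacent to }P\}.$$

Start from a piece $P_0$ with $U(P_0)>0$ such that $D_{P_0}$ meets $\{2R\le|x|\le4R\}$. As long as the current piece is interior, move to a maximizing piece. Each move multiplies $U$ by at least $e^{\gamma\ell/4}$. So the pieces visited are distinct, and the walk ends at a non-interior piece $P_n$.

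The union of the visited pieces is connected and has at least $cR/\ell\ge\log R$ elements. By (9), more than half of them are good. Each good index is a piece by itself, so $n+1\ge cR/(2\ell)$. By (5),
$$U(P_0)\le e^{-n\gamma\ell/4}U(P_n)\le C_\psi R^de^{-c'R}.$$
Summing over the at most $CR^d$ starting pieces shows that $\psi\in\mathcal D_{\exp}$.

Hence $S_{\mathcal D_{\exp}}(\omega)\cap J\subset\mathcal N$, and Proposition 7(b) applies. ∎

## 6. Proof of Theorem 2 under (ii)

In this section $|\cdot|$ denotes the sup-norm on $\mathbb R^d$. Fix $q>6d$. We first obtain a Wegner estimate outside a small deterministic set of energies. We then run a fixed-energy multiscale analysis in the style of [FS, DK].

**Lemma 8.** *For all large $L$ there is a deterministic set $\mathcal W_L$, a union of at most $\exp(2L^{1/4})$ intervals of length $e^{-\sqrt L}$, such that*
$$\mathbb P\big(\operatorname{dist}(E,\sigma(H_{x,L}))<e^{-\sqrt L}\big)\le2L^{-2q}\qquad(E\in J\setminus\mathcal W_L,\ x\in\mathbb Z^d).$$

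*Proof.* Use low complexity with exponent $2q$, and choose a representative $y$ of each class. Cover $J$ by consecutive intervals $I$ of length $e^{-\sqrt L}$, and let $3I$ be the concentric triple of $I$. By (F2),
$$\sum_I\mathbb P\big(\sigma(H_{y,L})\cap3I\ne\emptyset\big)\le CL^d.$$
So at most $CL^{d+2q}$ terms exceed $L^{-2q}$. Let $\mathcal W_L$ be the union of the corresponding intervals $I$, over all representatives. Passing from a representative to another point of its class changes the probability by at most $L^{-2q}$. ∎

The bounds on the number and length of the intervals give
$$\dim_H\big(\limsup_L\mathcal W_L\big)=0.\tag{11}$$

Let $L_0$ be any sufficiently large integer, and put $L_{k+1}=\lfloor L_k^{3/2}\rfloor$. For $E\in J$ we define goodness of points $x\in\mathbb Z^d$ recursively. A point that is not $k$-good is *$k$-bad*.

The point $x$ is *$0$-good* if $\Lambda_{L_0}(x)$ is free. Writing $l=L_k$ and $L=L_{k+1}$, it is *$(k+1)$-good* if both of the following hold:

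- (a) any two $k$-bad points of $\Lambda_L(x)$ are at distance at most $3l$;
- (b) $\operatorname{dist}(E,\sigma(H_{y,5l}))\ge e^{-\sqrt{5l}}$ for every $y\in\Lambda_L(x)\cap\mathbb Z^d$.

Goodness is jointly measurable in $(\omega,E)$. By induction, whether $x$ is $k$-good depends only on the couplings with $|i-x|\le3L_k/2$.

**Lemma 9.** *Let $x$ be $k$-good, let $\psi$ be a solution in $\Lambda_{2L_k}(x)$, and put $u(y)=\|\psi\|_{Q_y}$. Then*
$$u(x)\le e^{-\gamma L_k/4}\max_{|y-x|\le L_k}u(y).$$

*Proof.* Put $\gamma_0=\gamma/2$ and $\gamma_{k+1}=\gamma_k(1-15L_k/L_{k+1})$. For large $L_0$, all $\gamma_k$ are at least $\gamma/4$. We prove the bound with $\gamma_k$ in place of $\gamma/4$. For $k=0$ it follows from Lemma 5.

Let $x$ be $(k+1)$-good with $u(x)>0$, and write $l=L_k$, $L=L_{k+1}$. We construct a walk from $x$ along which $u$ strictly increases. Suppose the current point $y$ satisfies $|y-x|\le L-8l$.

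If $y$ is $k$-good, the induction hypothesis gives a step of length at most $l$ that multiplies $u$ by at least $e^{\gamma_kl}$. Call this a regular step.

If $y$ is $k$-bad, put $D=\Lambda_{5l-1}(y)$. By (b) and Lemma 4, there is a point $y'$ with $5l-2\le|y'-y|\le5l+1$ and
$$\|\psi\|_D\le Cl^{d/2}e^{\sqrt{5l}}u(y').$$
By (a), $y'$ is $k$-good. So there is $y''$ with $|y''-y|\le7l$ and
$$u(y'')\ge e^{\gamma_kl}u(y')>\|\psi\|_D,$$
provided $L_0$ is large. Step from $y$ to $y''$. By (a), every $k$-bad point $z$ of $\Lambda_L(x)$ satisfies $u(z)\le\|\psi\|_D$. Hence the walk never visits a $k$-bad point again.

The walk stays in $\Lambda_L(x)$ and ends at distance more than $L-8l$ from $x$. It makes at most one step that is not regular, so it makes at least $(L-15l)/l$ regular steps. Thus
$$u(x)\le e^{-\gamma_k(L-15l)}\max_{|y-x|\le L}u(y),$$
and $\gamma_k(L-15l)=\gamma_{k+1}L$. ∎

**Lemma 10.** *There is $R_0$, depending on $L_0$, such that*
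$$\mathbb P(x\text{ is }k\text{-bad})\le L_k^{-q}$$
*for all $k\ge0$, all $|x|\ge R_0+2L_k$, and all $E\in J\setminus\bigcup_{L\ge L_0}\mathcal W_L$.*

*Proof.* Since $p_i(\varepsilon)\to0$, we can choose $R_0$ so that the bound holds for $k=0$.

Assume it holds for $k$, and write $l=L_k$, $L=L_{k+1}$. If $|x|\ge R_0+2L$, the bound applies to every lattice point of $\Lambda_L(x)$. Points at distance more than $3l$ are $k$-bad independently. Using Lemma 8 for condition (b), we get
$$\mathbb P(x\text{ is }(k+1)\text{-bad})\le CL^{2d}l^{-2q}+CL^dl^{-2q}\le CL^{2d-4q/3}.$$
This is at most $L^{-q}$, since $q>6d$ and $L_0$ is large. ∎

**Completion of the proof.** Let $F_k(\omega)$ be the set of $E\in J$ at which some $x$ with $3L_k\le|x|\le9L_{k+1}$ is $k$-bad.

Suppose $E\notin F_k$ for all large $k$, and let $\psi$ be an exterior solution at $E$. For large $x$, choose $k$ with $6L_k\le|x|<6L_{k+1}$. We can iterate Lemma 9 at least $\lfloor|x|/(2L_k)\rfloor$ times, since all the points involved satisfy $|x|/2\le|y|\le3|x|/2$. With (5), this gives $\psi\in\mathcal D_{\exp}$. Therefore
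$$S_{\mathcal D_{\exp}}(\omega)\cap J\subset\limsup_kF_k(\omega).\tag{12}$$

To estimate the dimension, put
$$Y_k=\bigcup_{L_0\le L\le(\log L_k)^3}\mathcal W_L.$$
For large $k$, Lemma 8 shows that $Y_k$ is a union of at most $L_k$ intervals, and that
$$\sum_{L>(\log L_k)^3}\operatorname{Leb}(\mathcal W_L)\le L_k^{-q}.$$
By Lemma 10 and Fubini, for large $k$,
$$\mathbb E\operatorname{Leb}(F_k\setminus Y_k)\le L_k^{-q}+CL_{k+1}^dL_k^{-q}\le L_k^{2d-q}.$$
By Markov's inequality and Borel–Cantelli, almost surely $\operatorname{Leb}(F_k\setminus Y_k)\le L_k^{-q/2}$ for all large $k$.

For fixed $\omega$, membership of $E\in J$ in $F_k$ can change only at the points $\lambda\pm e^{-\sqrt{5L_j}}$, where $j<k$, $|y|\le10L_{k+1}$ and $\lambda\in\sigma(H_{y,5L_j})\cap J'$. By (F2), for large $k$ there are at most $CkL_{k+1}^dL_k^d\le L_k^{3d}$ such points.

So, almost surely, for all large $k$ the set $F_k\setminus Y_k$ is a union of at most $CL_k^{3d}$ intervals, possibly degenerate, each of length at most $L_k^{-q/2}$. Hence
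$$\dim_H\limsup_k(F_k\setminus Y_k)\le6d/q.$$
By (12), almost surely
$$\dim_H\Big(\big(S_{\mathcal D_{\exp}}(\omega)\cap J\big)\setminus\bigcup_{L\ge L_0}\mathcal W_L\Big)\le6d/q.$$

The sets $\mathcal W_L$ do not depend on $L_0$. Take the union over all large integers $L_0$ and use (11). We obtain $\dim_H(S_{\mathcal D_{\exp}}(\omega)\cap J)\le6d/q$ almost surely. Now let $q\to\infty$ through the integers and apply Proposition 7(b). ∎

## 7. Proof of Corollary 3

We verify low complexity. Let $I=\{j\in\mathbb Z^d:|j|_\infty\le L+\rho+1\}$, $n=\#I$, and $M=\lceil nL^q\rceil$. By periodicity, $\mathcal L_{x,L}$ is the image of $\bigotimes_{j\in I}\mu_{x+j}$ under a map that does not depend on $x$. Hence
$$d_{\rm TV}(\mathcal L_{x,L},\mathcal L_{y,L})\le\sum_{j\in I}|p_{x+j}-p_{y+j}|.$$
It suffices to find polynomially many classes, in terms of $L$, within which every summand is at most $1/M$.

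*Radially nonincreasing probabilities.* Classify $x$ by the vector $(\lfloor Mp_{x+j}\rfloor)_{j\in I}$. For $t=1,\dots,M$, the set $\{i:Mp_i\ge t\}$ is empty or consists of the lattice points of a ball. So the class of $x$ is determined by its membership in at most $nM$ balls. The map $x\mapsto(x,|x|^2)$ turns these balls into half-spaces of $\mathbb R^{d+1}$. There are therefore $O((nM)^{d+1})$ classes.

*Slowly varying probabilities.* Choose $b$ so that, for large $L$, we have $|p_{x+j}-p_x|\le1/(3M)$ whenever $|x|>L^b$ and $j\in I$. Classify these $x$ by $\lfloor3Mp_x\rfloor$. Give each remaining $x$ its own class.

In both cases Theorem 2(ii) applies, which proves the first assertion.

For the second, the hypothesis on $\nu$ gives $m_k^*\ge cp_k$. If $\sum_kp_k=\infty$, then $\Pi^*=1$. If $\sum_kp_k<\infty$, then $V_\omega$ almost surely has compact support. The spectrum in $G$ is then discrete, and its eigenfunctions decay exponentially by Lemma 5. ∎
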